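\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{informaltheorem}{Informal Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\bits}{\{0,1\}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\MG}{\operatorname{MG}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\bw}{\operatorname{bw}}
\newcommand{\tr}{\operatorname{tr}}
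\newcommand{\supp}{\operatorname{supp}}
\newcommand{\trans}{\mathsf T}
\newcommand{\sfa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\sfc}{\mathsf c}

\title{When Matchgate Base Collapse Holds:\\
The Exact Collapse Size and a Dichotomy on Every Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A holographic algorithm carries each edge of a $q$-state network on a bundle
of Boolean matchgate wires.  The known collapse theorems shrink this bundle
under rank or symmetry hypotheses, and Liu and Meng showed that no bound in
terms of $q$ holds in general.  We determine when a base collapses and how
far.  For any generators and any base, the least width that suffices for all
recognizers is the codimension of a common annihilator.  Thus matchgate
covers, which Xia introduced as a sufficient condition, are also necessary.
We then prove a dichotomy on every domain.  If the port supports of the
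generators do not split into two independent parts, every full-row-rank base
collapses to width $2q-2$, and this is optimal.  If they split, the width is
unbounded.  The main tool is a sharp splitting theorem for pure spinors.  It
also gives a collapse theorem with no hypothesis: width $2q-2$ always
suffices if recognizers may depend on the parts that their edges belong to.
Consequently, simultaneous realizability of arbitrary signatures over bases
of arbitrary width is decidable, in quasi-polynomial time on each fixed
domain.  In contrast, the minimum exact width of an individual three-state
language cannot be computed, even approximately.
\end{abstract}

\section{Introduction}

Valiant's holographic algorithms evaluate a planar counting problem by
rewriting its local constraints as matchgates \cite{Valiant}.  The rewriting
is specified by a \emph{base}, a linear map that encodes each of $q$ domain
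values on $t$ Boolean wires.  The number $t$ is the \emph{width}.  For fixed
$t$, the existence of a suitable base is a finite system of polynomial
equations.  A collapse theorem bounds $t$, and so turns the search for a
holographic algorithm into a finite problem.

Cai and Lu proved collapse on the Boolean domain \cite{CaiLu09}.  Cai and Fu
\cite{CaiFu} and Chen \cite{Chen} proved it on larger domains when some
signature has full rank.  Xia \cite{Xia} added further sufficient conditions.
One of them is that the base lie in the row space of a small matchgate
matrix, called a \emph{cover}.  He left open the characterization of covers
and the collapse size that can be attained.  Recently Liu and Meng \cite{LM}
constructed three-state languages of unbounded minimum width, and classified
the port-deficient three-state presentations into three types.  They ask what
happens on larger domains, and whether some invariant of a language
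determines its minimum width.

We answer Xia's questions and give the classification for every domain size.
We also show that the invariant asked for in \cite{LM} cannot be computable.

\subsection{The collapse size and our answer}

Fix a family $\cF$ of left signatures, or \emph{generators}, and a base $M$
that turns them into matchgates.  Their \emph{collapse size} is the least
width to which they can be compressed whatever matchgates are used on the
right, as \emph{recognizers}.  As in \cite{LM}, a compression may change the
domain, the base and all the tensors.  It only has to preserve the value of
every labelled planar instance.

\begin{informaltheorem}[The collapse formula]
Let $U$ be the span of the $t$-wire vectors that occur at the ports of the
transformed generators.  The collapse size equals $t$ minus the dimension of
the space of linear combinations of creation and annihilation operators that
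vanish on $U$.  This is also the width of the smallest cover of $U$.
\end{informaltheorem}

The collapse size is therefore the rank of an explicit linear system.  Whether
it is bounded in terms of $q$ can be read from the generators alone.  Each
port of a generator has a \emph{support}, which is a subspace of $\C^q$.  The
supports \emph{split} if they can be divided into two nonempty groups whose
spans meet only in zero.  Otherwise they are \emph{connected}.

\begin{informaltheorem}[The collapse dichotomy]
For a realizable generator family on $q$ states, exactly one of the following
holds.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item The supports are connected, and every full-row-rank base collapses to
width at most $2q-2$.
\item The supports split, and the collapse sizes of the full-row-rank bases
are unbounded.
\end{enumerate}
The bound $2q-2$ is attained for every $q$.
\end{informaltheorem}

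\subsection{What can be decided?}

In general the supports decompose into connected parts, which we call
\emph{sorts}.  We show that the only reason for a large width is that a
recognizer has to tell the sorts apart.  If a right label may use a different
matchgate for each assignment of sorts to its ports, then width $2q-2$ is
always enough.  Conversely, such a collection of matchgates can always be
merged into one at a larger width.  This makes the search for a base finite.

\begin{informaltheorem}[Realizability and minimum width]
Given arbitrary signatures on any finite domain, one can decide whether they
are simultaneously realizable by matchgates over a base of some width.  On a
fixed domain this takes quasi-polynomial time.  On the other hand, for every
$K$ it is undecidable whether a given realizable three-state language has
minimum exact width at most $2$ or more than $K$.
\end{informaltheorem}

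The second statement explains the form of the collapse formula.  The formula
gives the width for generic recognizers, and no algorithm gives it for all
recognizers.

\subsection{Proof architecture and technical ideas}

There are four main ideas.
\begin{enumerate}
\item \emph{Linear dependence forces common annihilators.}  A connected family
of matchgate vectors spanning $d$ dimensions varies in at most $2d-2$ modes.
We kill one vector with a generic element of its annihilator and use
induction.  Annihilators created by this step are controlled by Kneser's
theorem for products of linear codes.

\item \emph{Triangles detect every active mode.}  If the generators vary in
$r$ modes, closed instances detect $(1-o(1))r^2b^2/2$ independent parameters
of a recognizer of arity $b$.  A matchgate on $(r-1)b$ wires has too few
parameters to reproduce them.

\item \emph{Controlled Pfaffian entries.}  An alternating path through the
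ports switches on one entry of a skew matrix exactly when a given pattern of
sorts is present.  Such paths merge any table of matchgates of one parity.

\item \emph{Visibility as a word problem.}  A right label can be arranged to
affect some planar instance exactly when a group word is trivial.  We attach
a table of large width to that label.
\end{enumerate}

\subsection{Relation to previous work}

We use the model of Liu and Meng \cite{LM}, and we build on three of their
ideas.  These are the use of common annihilators to find covers, the
dimension count for closed stars, and the cycle gadget in their interpolation
theorem.  Compression through a cover is due to Xia \cite{Xia}.  Under the
hypotheses of the trichotomy in \cite{LM}, its Gaussian-mobile case has
connected supports and its flag case has split supports.  The bound of three
in the mobile case is the value at $q=3$ of the bound $2q-3$ below.  The
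lower bound in \cite{LM} concerns one family of bases and leaves an
exponential gap.  Ours is exact for every base, with generic recognizers.

The splitting theorem is a spinor analogue of the theorem of Lovitz and
Petrov on product tensors \cite{LP}, and of the theorem of Bastianelli and
Picoco on subspaces in special position \cite{BP}.  Our first inductive step
corresponds to the projection from a general point in \cite{BP}.  The version
of Kneser's theorem that we use is due to Mirandola and Z\'emor \cite{MZ}.
Sums of two pure spinors were analyzed by Galgano \cite{Galgano}.

Cai and Lu solved simultaneous realizability in polynomial time for symmetric
Boolean signatures \cite{CaiLu11}, and Fu and Cai extended this to symmetric
signatures on larger domains \cite{FuCai}.  To our knowledge, decidability
was open for arbitrary signatures and unrestricted width.  Whistler
\cite{Whistler} encodes a group word in a single tensor to prove that
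tractability of planar counting is undecidable.  Our last theorem uses an
encoding of the same kind for a different question.  All of our languages
come with a holographic algorithm, and only their width is in doubt.

\subsection{Organization}

Section~\ref{sec:statement} contains the definitions and
Section~\ref{sec:main} the formal statements.  Section~\ref{sec:technical}
collects standard tools.  The splitting theorem, the collapse formula and the
dichotomy are proved in Sections~\ref{sec:splitting}--\ref{sec:dichotomy}.
Section~\ref{sec:sorted} treats realizability, Section~\ref{sec:uncomputable}
treats individual languages, and Section~\ref{sec:discussion} lists open
problems.

\section{Statement-Level Preliminaries}\label{sec:statement}

\subsection{Languages and presentations}

Let $V=\C^q$ with $q\ge2$, and write $[n]=\{1,\dots,n\}$.  A left signature of
arity $a\ge1$ is a tensor $F\in V^{\otimes a}$.  Its \emph{support} at a port
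is the image in $V$ of its flattening at that port.  A right signature of
arity $b\ge1$ is a multilinear form on $V^b$.  A \emph{language}
$\cF\mid\cG$ consists of finite labelled families of left and right
signatures.  An instance is a plane bipartite graph with a label and a marked
first port at each vertex.  Its value is the full tensor contraction.  We read
ports clockwise at left vertices and counterclockwise at right vertices, so
that bundles of wires are glued without crossings.

Let $\Sigma_t=\C^{\bits^t}$, with coordinate vectors $e_x$.  Let
$\MG_t\subseteq\Sigma_t$ be the set of signatures of planar matchgates with
$t$ ordered external wires.  It contains zero, and $\MG_0=\C$.  Each of its
members is even or odd, and zero counts as both.  A \emph{matchgate matrix}
is a matchgate whose wires are divided into inputs and outputs, ordered so
that planar composition is matrix multiplication.  For a tensor $H$ on $b$
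consecutive blocks of wires, put
\[
 H[u_1,\dots,u_b]=\sum_{x_1,\dots,x_b}H(x_1,\dots,x_b)\,
 u_1(x_1)\cdots u_b(x_b).
\]

A \emph{base} of width $t$ is a linear map $M\colon V\to\Sigma_t$, written as
a matrix acting on row vectors.  It is \emph{admissible} for $\cF$ if the
\emph{lift} $\widehat F=FM^{\otimes a}$ lies in $\MG_{at}$ for every
$F\in\cF$.  A matchgate $H\in\MG_{bt}$ induces the right signature
$(v_1,\dots,v_b)\mapsto H[v_1M,\dots,v_bM]$.  An admissible base and a finite
family $\cH$ of such matchgates form a \emph{presentation} of the induced
language $\cF\mid M\cH$.  A language is \emph{realizable} if it has a
presentation.

\subsection{Exact width and collapse size}

Two languages, possibly on different domains, are \emph{exactly equivalent}
if some arity-preserving bijection of their left and right labels preserves
the value of every instance.  The \emph{minimum exact width}
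$\bw(\cF\mid\cG)$ is the least width of a presentation of an exactly
equivalent language \cite{LM}.

\begin{definition}
The \emph{collapse size} of an admissible base is
\[
 \kappa(\cF,M)=\max_{\cH}\ \bw(\cF\mid M\cH),
\]
where $\cH$ ranges over all finite families of matchgates on $t$-wire blocks.
\end{definition}

A \emph{block support} of a lift is the span of the slices obtained by fixing
all blocks but one.  Let $U(\cF,M)\subseteq\Sigma_t$ be the sum of all block
supports of all lifts.

\subsection{Hull width and connected families}

Identify $\Sigma_t$ with the exterior algebra of $W=\C^t$ by sending $e_x$ to
the ordered wedge monomial indexed by $\supp x$.  The space $E=W\oplus W^*$
acts on $\Sigma_t$, with $W$ acting by exterior multiplication and $W^*$ by
contraction.  For a set $X\subseteq\Sigma_t$ containing a nonzero vector, put
\[
 \Ann(X)=\{z\in E: z\cdot u=0\text{ for all }u\in X\},
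 \qquad \rho(X)=t-\dim\Ann(X).
\]
We call $\rho(X)$ the \emph{hull width}.  It lies between $0$ and $t$ and
depends only on the span of $X$.  A nonzero vector of hull width zero is a
\emph{pure spinor}.  The pure spinors are exactly the nonzero members of
$\MG_t$.

A finite family of nonzero vectors or nonzero subspaces \emph{splits} if it
can be divided into two nonempty subfamilies whose spans meet only in zero.
Otherwise it is \emph{connected}.  Every family decomposes into connected
\emph{components} whose spans form a direct sum.  Zero supports are always
omitted.

\subsection{Sorted presentations}

\begin{definition}\label{def:sorted}
A \emph{sorted presentation} of $\cF\mid\cG$ of width $r$ consists of a
decomposition
\[
 V=Z\oplus V_0\oplus V_1\oplus\dots\oplus V_c\qquad(c\ge1)
\]
and a linear map $N\colon V\to\Sigma_r$.  The map must vanish on $Z$ and be
injective on each of the \emph{sorts} $V_1,\dots,V_c$.  The following
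conditions are required.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item Each $B\in\cG$ vanishes whenever one of its arguments lies in $Z$.
\item For each $F\in\cF$ of arity $a$, the projection of $F$ along $Z$ lies in
$V_{\tau_1}\otimes\dots\otimes V_{\tau_a}$ for some $\tau\in[c]^a$, and
$FN^{\otimes a}\in\MG_{ar}$.
\item For each $B\in\cG$ of arity $b$ there are matchgates
$H_{B,\tau}\in\MG_{br}$, for $\tau\in[c]^b$, all of one parity, such that
\[
 B(v_1,\dots,v_b)=H_{B,\tau}[v_1N,\dots,v_bN]\qquad(v_j\in V_{\tau_j}).
\]
\end{enumerate}
\end{definition}

Summands may be zero.  The summands $Z$ and $V_0$ only hold directions that
one side never uses.  Both vanish if the language is bi-essential in the
sense of \cite{LM}.

\section{Main Results}\label{sec:main}

\subsection{The exact collapse size}

\begin{theorem}[Collapse formula]\label{thm:formula}
Let $M$ be an admissible base of width $t$ for $\cF$, and suppose that
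$U=U(\cF,M)$ is nonzero.  Then
\[
 \kappa(\cF,M)=\rho(U).
\]
This number is the least number of inputs of a matchgate matrix whose row
space contains $U$.

Moreover, for every sufficiently large even $b$ there is a dense Zariski-open
set of even matchgates $H\in\MG_{bt}$ with the following property.  If $\cH$
contains $H$ and the unary coordinate vectors $e_y$, $y\in\bits^t$, then
$\bw(\cF\mid M\cH)=\rho(U)$.  This set contains integer-valued matchgates.
\end{theorem}

\subsection{The dichotomy}

\begin{theorem}[Collapse dichotomy]\label{thm:dichotomy}
Suppose that $\cF$ has an admissible base of full row rank, and that its port
supports span a space of dimension $d\ge1$.  Let $\kappa(\cF)$ be the supremum
of $\kappa(\cF,M)$ over all admissible bases of full row rank.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item If the port supports are connected, then $\kappa(\cF)\le2d-2$.  If in
addition some support has dimension at least two, then $\kappa(\cF)\le2d-3$.
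\item If the port supports split, then $\kappa(\cF)=\infty$.
\end{enumerate}
For every $q\ge2$, both bounds in \textup{(I)} are attained with $d=q$.
\end{theorem}

A base with a kernel is covered by first replacing $V$ by its quotient by
that kernel, which changes no instance value.  The upper bounds come from the
next statement.

\begin{theorem}[Splitting theorem for pure spinors]\label{thm:splitting}
A connected family of pure spinors whose span has dimension $d$ has hull
width at most $2d-2$.
\end{theorem}

\subsection{Realizability and individual languages}

\begin{theorem}[Sorted collapse]\label{thm:sorted}
A language on $q$ states is realizable if and only if it has a sorted
presentation of width $2q-2$.
\end{theorem}

\begin{corollary}\label{cor:decide}
Realizability of a language with algebraic entries is decidable.  For fixed
$q$ and rational entries, it is decidable in time $\exp(O(\log^3n))$, where
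$n$ is the total bit length of the signature tables.
\end{corollary}

\begin{theorem}[Uncomputability of exact width]\label{thm:uncomputable}
Fix $K\ge2$.  No algorithm, given a rational presentation on three states,
distinguishes the languages with $\bw\le2$ from those with $\bw>K$.
\end{theorem}

\begin{remark}
It follows that no computable integer quantity $\beta$ satisfies both
$\bw\le h(\beta)$ and $\beta\le h(\bw)$ for some nondecreasing function $h$.
Otherwise the test $\beta\le h(2)$ would contradict the theorem for
$K=\max\{2,h(h(2))\}$.  This is a negative answer, for computable invariants,
to the central problem of \cite[Section~11.1]{LM}.
\end{remark}

\section{Technical Preliminaries}\label{sec:technical}

\subsection{Matchgates and pure spinors}

The space $E$ has a nondegenerate symmetric form with
$zy+yz=\langle z,y\rangle$ as operators, so annihilators are isotropic.  For a
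skew matrix $A$, let $\Gamma_A(x)=\Pf A[\supp x]$.  This is the exponential of
the two-form with matrix $A$.  Put $\Delta(s)=1+\binom s2$.  We use the
following facts; see \cite{Chevalley,CG} and \cite[Sections~4 and~5]{LM}.

\begin{enumerate}[label=\textup{(P\arabic*)}]
\item If $u$ is pure, the vectors killed by $\Ann(u)$ are the multiples of
$u$.  Every pure spinor has the form
$\lambda\,f_1\wedge\dots\wedge f_\ell\wedge\exp\omega$, with $\ell\le t$,
$f_i\in W$ and $\omega\in\Lambda^2W$.

\item Matchgates are closed under scaling, tensor product and planar
contraction.  They are also closed under pinning a wire, inserting a pinned
wire, and applying a matchgate matrix to a block.  Coordinate vectors are
matchgates.

\item Every isometry of $E$ lifts to an invertible matchgate matrix whose
inverse is a matchgate matrix.  The lift acts on annihilators by that
isometry.  We call it a \emph{Clifford transformation}.

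\item The row space of a nonzero matchgate matrix is carried by a Clifford
transformation to $\Lambda W_0$, for some subspace $W_0\le W$.  The same holds
for a block support of a nonzero matchgate.  This is the canonical form of
\cite[Theorem~4.1]{Xia}, in the form derived in \cite[Section~4.4]{LM}.

\item The set $\MG_s$ is an algebraic set of dimension at most $\Delta(s)$.
Its even part is irreducible, and is the closure of the set of tensors
$\lambda\Gamma_A$.
\end{enumerate}

\begin{lemma}\label{lem:step}
If $u$ is pure, $z\in E$ and $z\cdot u\ne0$, then $z\cdot u$ is pure and
$\Ann(z\cdot u)\subseteq\Ann(u)+\C z$.
\end{lemma}

\begin{proof}
Put $L=\Ann(u)$.  Since $z\notin L=L^\perp$, we can make $z$ isotropic by
adding an element of $L$, without changing $z\cdot u$.  Then the
$t$-dimensional space $(L\cap z^\perp)+\C z$ kills $z\cdot u$.
\end{proof}

\begin{lemma}[Smallest cover]\label{lem:cover}
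Let $0\ne U\le\Sigma_t$ and $r=\rho(U)$.  There are matchgate matrices $P$ of
size $2^r\times2^t$ and $D$ of size $2^t\times2^r$ such that
\[
 PD=I,\qquad uDP=u\quad(u\in U),\qquad \Ann(UD)=0.
\]
No matchgate matrix with fewer than $r$ inputs has a row space containing $U$.
\end{lemma}

\begin{proof}
By Witt's theorem and (P3), some Clifford transformation $C$ carries $\Ann(U)$
to the span of the last $t-r$ coordinate contractions.  For $u\in U$ we then
have $uC=u'\otimes e_{0^{t-r}}$.  Let $J$ be the matchgate matrix that appends
$t-r$ zero wires, and put $P=JC^{-1}$ and $D=CJ^\trans$.  Then $PD=I$, $uD=u'$
and $uDP=u$.  An operator on the first $r$ modes that kills every $u'$ also
kills $UC$, so it is zero.

By (P4), the row space of a nonzero matchgate matrix with $s$ inputs has
dimension $2^j$ and hull width $j$ for some $j\le s$.  If it contains $U$,
then $r\le j$.
\end{proof}

\begin{lemma}[Pfaffian form]\label{lem:pfaffian}
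Let $H\in\MG_n$, and let $Y$ be a set of at least $n+2$ auxiliary indices whose
size has the parity of $H$.  Then $H(x)=\Pf A[\supp x\cup Y]$ for some skew
matrix $A$, with $Y$ ordered last.  Conversely, this formula always defines a
matchgate of that parity.
\end{lemma}

\begin{proof}
The converse follows from (P2), and $A=0$ represents the zero matchgate.
Otherwise write $H$ as in (P1), and let $y_1,\dots,y_h$ be anticommuting
variables indexed by $Y$.  For a suitable choice of sign, $H$ is the
coefficient of $y_1\cdots y_h$ in the exponential of
\[
 \omega+\sum_{i\le\ell}f_iy_i\pm\lambda\,y_{\ell+1}y_{\ell+2}
 +y_{\ell+3}y_{\ell+4}+\dots+y_{h-1}y_h .\qedhere
\]
\end{proof}

\subsection{Two results from linear algebra}

\emph{Tutte's theorem} \cite[Theorem~4.3.1]{Oxley} says that, for every element
of a connected matroid, its deletion or its contraction is connected.  For a
family of vectors, contracting $u$ means reducing the other vectors modulo
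$\C u$.  A connected matroid with at least two elements has no loops.

For subspaces $\cC,\cR\le\C^I$, let $\cC\cR$ be the span of their
coordinatewise products.  \emph{Kneser's theorem for codes}
\cite[Section~2.3 and Theorem~3.3]{MZ} gives the following.  Suppose that
$\cC$ and $\cR$ are nonzero, and that no nonempty proper subset $J\subset I$
satisfies $\mathbf 1_J\,\cC\cR\subseteq\cC\cR$.  Then
\begin{equation}\label{eq:kneser}
 \dim\cC\cR\ge\dim\cC+\dim\cR-1 .
\end{equation}

\section{The Splitting Theorem}\label{sec:splitting}

\subsection{Connected families of pure spinors}

\begin{proof}[Proof of Theorem~\ref{thm:splitting}]
We use induction on $d$.  The case $d=1$ is the definition of purity.  Let
$d\ge2$, and let $U$ be the span of the family.  Choose a minimal connected
subfamily $u_1,\dots,u_n$ that spans $U$.  By connectedness each member lies
in the span of the others, so $n\ge3$.  Put $I=\{2,\dots,n\}$ and
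$L=\Ann(u_1)$.

\emph{Step 1: a relation with no vanishing partial sum.}
Deleting $u_1$ leaves a spanning family, which is not connected by minimality.
By Tutte's theorem, the images of the vectors $u_i$, $i\in I$, in $U/\C u_1$
form a connected family.  Their space of relations is
\[
 \cR=\Bigl\{\lambda\in\C^I:\sum_{i\in I}\lambda_iu_i\in\C u_1\Bigr\},
 \qquad \dim\cR=n-d .
\]
For each nonempty proper $J\subset I$, connectedness gives a $\lambda\in\cR$
with $\sum_{i\in J}\lambda_iu_i\notin\C u_1$.  A complex vector space is not a
finite union of proper subspaces, so one $\lambda$ works for all $J$.  By
(P1), none of these partial sums is killed by all of $L$.  For the same
reason, we can choose one $z\in L$ that kills none of them.

Put $v_i=z\cdot u_i$ for $i\in I$.  We have obtained
\begin{equation}\label{eq:nosubsum}
 \sum_{i\in I}\lambda_iv_i=0,\qquad
 \sum_{i\in J}\lambda_iv_i\ne0\quad(\varnothing\ne J\subsetneq I).
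\end{equation}
In particular each $v_i$ is nonzero, and hence pure by Lemma~\ref{lem:step}.
The family $(v_i)$ is connected, since a splitting would make a partial sum
vanish.  Its span $U'=z\cdot U$ has dimension $d'\le d-1$, because $z$ kills
$u_1$.  By induction, $Y=\Ann(U')$ satisfies
\begin{equation}\label{eq:Y}
 \dim Y\ge t-2d'+2 .
\end{equation}

\emph{Step 2: all but one dimension of $Y$ kills $u_1$.}
Lemma~\ref{lem:step} gives $Y\subseteq\Ann(u_i)+\C z$ for $i\in I$.  Hence
there are linear functionals $c_i$ on $Y$ with
\[
 y\cdot u_i=c_i(y)\,v_i\qquad(y\in Y,\ i\in I).
\]
Since $u_1$ lies in the span of the other $u_i$, it follows that
$y\cdot u_1\in U'$ for all $y\in Y$.  Suppose that $y_0\in Y\setminus L$.  Then
$y_0\cdot u_1$ is a nonzero vector of $U'$, and Lemma~\ref{lem:step} gives
\[
 Y\subseteq\Ann(y_0\cdot u_1)\subseteq L+\C y_0 .
\]
Thus, whether or not such a $y_0$ exists, $Y_0=Y\cap L$ has codimension at
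most one in $Y$.

\emph{Step 3: further annihilators give further relations.}
Consider the map $c=(c_i)_{i\in I}\colon Y_0\to\C^I$, and let $\cC$ be its
image.  Its kernel is contained in $\Ann(U)$.  The element $z$ is isotropic,
so $z^2=0$ and $z\in Y_0$.  Hence $\cC$ contains $c(z)=\mathbf 1_I$.

Let $\cR'$ be the space of relations among the $v_i$.  It has dimension
$n-1-d'$.  For $y\in Y_0$ and $\mu\in\cR$, applying $y$ to
$\sum\mu_iu_i\in\C u_1$ gives $\sum\mu_ic_i(y)v_i=0$.  Therefore
\[
 \lambda\in\cC\cR\subseteq\cR' .
\]
By \eqref{eq:nosubsum}, $\mathbf 1_J\lambda\notin\cR'$ for every nonempty
proper $J$.  So \eqref{eq:kneser} applies, and gives
\[
 \dim\cC\le(n-1-d')-(n-d)+1=d-d' .
\]
Together with \eqref{eq:Y} and Step 2, this yields
\[
 \dim\Ann(U)\ge(t-2d'+2)-1-(d-d')=t-(d+d'-1).
\]
Since $d'\le d-1$, we conclude that $\rho(U)\le2d-2$.
\end{proof}

\subsection{Connected families of block supports}

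\begin{proposition}\label{prop:supports}
Let $R_1,\dots,R_n\le\Sigma_t$ be a connected family of block supports of
nonzero matchgates, whose sum $U$ has dimension $d$.  Then $\rho(U)\le2d-2$.
If some $R_i$ has dimension at least two, then $\rho(U)\le2d-3$.
\end{proposition}

\begin{proof}
If two sets $X,X'$ share a pure spinor $u$, their annihilators are subspaces
of the $t$-dimensional space $\Ann(u)$.  Hence
\begin{equation}\label{eq:subadd}
 \rho(X\cup X')\le\rho(X)+\rho(X').
\end{equation}

By (P4), each $R_i$ has a basis of pure spinors corresponding to the wedge
monomials in a basis of some $W_0$.  Call two basis vectors \emph{adjacent} if
their monomials differ by one factor.  An adjacent pair has opposite parities
and hull width one.  Any two basis vectors of $R_i$ are joined by a chain of
adjacent pairs.

Let $X_1,\dots,X_h$ be the components of the union of these bases, and let
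$d_1,\dots,d_h$ be the dimensions of their spans.  Join two components if they
contain the two members of an adjacent pair.  The resulting graph is
connected, since otherwise the family $(R_i)$ would split.  Add the components
one at a time along a spanning tree, using an adjacent pair for each tree
edge.  Theorem~\ref{thm:splitting} and \eqref{eq:subadd} give
\[
 \rho(U)\le\sum_{j=1}^h(2d_j-2)+(h-1)=2d-h-1 .
\]
A connected family of pure spinors has a single parity.  So $h\ge2$ if some
$R_i$ has dimension at least two.
\end{proof}

As in \cite{LP}, a splitting theorem yields a uniqueness criterion of
Kruskal's type.  Here it applies to sums of fermionic Gaussian states.

\begin{corollary}
Let $u_1,\dots,u_n$ be pure spinors such that $\rho(\{u_i:i\in J\})>4|J|-4$
whenever $|J|\ge2$.  Then $u_1+\dots+u_n$ has no other expression as a sum of
at most $n$ pure spinors, up to order.
\end{corollary}

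\begin{proof}
Take a second expression, with terms $u'_\ell$.  Each component of the family
$\{u_i\}\cup\{-u'_\ell\}$ sums to zero.  A component with $j$ old and $j'$ new
terms therefore spans at most $j+j'-1$ dimensions.  If $j\ge2$,
Theorem~\ref{thm:splitting} forces $j'>j$.  If $j\le1$, then $j'\ge j$, with
equality only when $j=j'=1$.  There are at most $n$ new terms, so every
component has $j=j'=1$.
\end{proof}

\section{The Collapse Formula}\label{sec:formula}

\subsection{Counting the visible parameters}

We first show that vectors with no common annihilator detect almost all the
parameters of a large matchgate.

\begin{lemma}\label{lem:visible}
Let $m\ge2$, and let $v_1,\dots,v_n\in\Sigma_m$ be even pure spinors with no
nonzero common annihilator.  Let $k>m^2$.  As $H$ ranges over the even
matchgates in $\MG_{km}$, the tables
\[
 \bigl(H[v_{z_1},\dots,v_{z_k}]\bigr)_{z\in[n]^k}
\]
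form a set whose Zariski closure has dimension at least
$m^2\binom{k-m^2}{2}$.
\end{lemma}

\begin{proof}
\emph{Normalization.}
We may apply one parity-preserving Clifford transformation to all the $v_i$,
since its inverse can be absorbed into $H$.  We may also rescale them.  The
spin group is connected and acts irreducibly on even spinors, so one such
transformation makes the vacuum coordinate of every $v_i$ nonzero.  After
rescaling, $v_i=\exp\omega_i$.  Multiplication by $\exp(-\omega_1)$ is another
such transformation.  We may therefore assume that $v_i=\Gamma_{Q_i}$ and
$Q_1=0$.

A covector in the common kernel of the $Q_i$ would annihilate every $v_i$.  So
this kernel is zero.  By skew-symmetry, the columns of the $Q_i$ span $\C^m$.
Consequently, for an $m\times m$ matrix $X$,
\begin{equation}\label{eq:faithful}
 Q_\alpha XQ_\beta=0\text{ for all }\alpha,\beta\quad\Longrightarrow\quad X=0 .
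\end{equation}

Take $H=\Gamma_A$, and put $Q_z=Q_{z_1}\oplus\dots\oplus Q_{z_k}$.  The table
entry at $z$ is
\[
 T_z(A)=\sum_S\Pf A[S]\,\Pf Q_z[S].
\]
The Pfaffian summation formula \cite{IW} gives $T_z(A)^2=\det(I-AQ_z)$.  Near
$A=0$ we thus have
\begin{equation}\label{eq:log}
 \log T_z(A)=-\sum_{\nu\ge1}\frac1{2\nu}\tr\,(AQ_z)^\nu .
\end{equation}
Since $Q_1=0$, the entry $T_z$ involves only those blocks $A_{ij}$ for which
$z_i\ne1$ and $z_j\ne1$.

\emph{Reference positions.}
Reserve $m^2$ of the $k$ positions as \emph{reference} positions, indexed by
pairs $(p,p')\in[m]^2$.  Call the others \emph{data} positions.  Set to zero
the diagonal blocks of $A$ and the blocks between two reference positions.
Let $Y$ denote the collection of blocks between data and reference positions.

Fix data positions $i<j$.  Consider the entries $T_z$ for which $z$ equals $1$
at all other data positions.  They depend only on $Y$ and on $X=A_{ij}$.  We
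claim that, for some $Y$, their differential with respect to $X$ at $X=0$ is
injective.

Choose $\gamma,p_0,p_1$ with $(Q_\gamma)_{p_1p_0}\ne0$.  For each reference
position $\ell=(p,p')$, put
\[
 A_{j\ell}=\varepsilon E_{p'p_1},\qquad A_{\ell i}=\varepsilon E_{p_0p},
\]
where the $E$'s are matrix units.  Take $z_i=\alpha$, $z_j=\beta$ and
$z_\ell=\gamma$, and set all other coordinates of $z$ to $1$.  The traces in
\eqref{eq:log} are then sums over closed walks on the triangle $i,j,\ell$.  A
closed walk that uses the edge $ij$ exactly once uses each of the other two
edges an odd number of times.  The shortest are the six walks of length three.
By cyclicity and transposition, they all have the same trace.  Since
$T_z=1+O(\varepsilon^2)$ at $X=0$, the differential of $T_z$ there is
\[
 X\longmapsto-\tr\bigl(Q_\alpha XQ_\beta A_{j\ell}Q_\gamma A_{\ell i}\bigr)
 +O(\varepsilon^4)
 =-\varepsilon^2(Q_\gamma)_{p_1p_0}(Q_\alpha XQ_\beta)_{pp'}+O(\varepsilon^4).
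\]
By \eqref{eq:faithful}, the leading terms for all $\alpha,\beta,p,p'$ together
define an injective map.  The claim follows by taking $\varepsilon$ small and
nonzero.

For each pair $i<j$, injectivity is a Zariski-open condition on $Y$.  Hence
one $Y$ works for all pairs.  For this $Y$, the differential of the whole table
with respect to all the data--data blocks is injective at zero.  These blocks
have $m^2\binom{k-m^2}{2}$ free entries.
\end{proof}

\subsection{The bound against arbitrary equivalent presentations}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Put $r=\rho(U)$, and take $P$ and $D$ from Lemma~\ref{lem:cover}.  That lemma
proves the assertion about row spaces.

\emph{Upper bound.}
Use the base $MD$, and replace each $H\in\cH$ by $P^{\otimes b}H$.  By (P2),
this is a presentation of width $r$.  Its Boolean network is the old one with
$DP$ inserted on every edge.  Every lift lies in a tensor power of $U$, and
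$DP$ fixes $U$ pointwise.  So no instance value changes, and
$\bw(\cF\mid M\cH)\le r$ for every $\cH$.

\emph{Lower bound.}
We may assume $r\ge1$.  Choose a basis $u_1,\dots,u_n$ of $U$ consisting of
slices of lifts.  Each $u_i$ is pure.  It is the Boolean signature of a gadget
with one dangling edge, formed from one left vertex by attaching unary right
labels $e_y$ to its other ports.

Let $b=2k$ and $H\in\MG_{bt}$.  For $z\in[n]^k$, attach the gadget for
$u_{z_j}$ to ports $2j-1$ and $2j$ of a vertex labelled $H$.  This planar
instance has value
\[
 T_H(z)=H[u_{z_1},u_{z_1},\dots,u_{z_k},u_{z_k}].
\]

Suppose that an exactly equivalent language, on any domain, has a presentation
of width $s<r$.  There the same gadgets have signatures $g_i\in\MG_s$, and the
central label has a matchgate $Q\in\MG_{2ks}$.  Exact equivalence gives
\[
 T_H(z)=Q[g_{z_1},g_{z_1},\dots,g_{z_k},g_{z_k}]\qquad(z\in[n]^k).
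\]
Let $\mathfrak Z$ be the Zariski closure of the set of all tables of this form,
over all $s<r$.  By (P5),
\begin{equation}\label{eq:budget}
 \dim\mathfrak Z\le n\Delta(r)+1+2(r-1)^2k^2 .
\end{equation}

Now put $v_i=u_iD\otimes u_iD$.  These are even pure spinors on $m=2r$ modes,
and $\Ann(v_i)=\Ann(u_iD)\oplus\Ann(u_iD)$.  By Lemma~\ref{lem:cover} they have
no nonzero common annihilator.  If $H'\in\MG_{km}$ is even, then
$H=D^{\otimes2k}H'$ is an even matchgate, and
$T_H(z)=H'[v_{z_1},\dots,v_{z_k}]$.  By Lemma~\ref{lem:visible}, these tables
fill a set of dimension at least
\[
 4r^2\binom{k-4r^2}{2}=2r^2k^2-O(k),
\]
where the implied constant depends only on $r$.  For all large $k$ this exceeds
\eqref{eq:budget}.

The even matchgates $H$ with $T_H\notin\mathfrak Z$ thus form a nonempty
Zariski-open set.  By (P5) it is dense, and it contains some $\lambda\Gamma_A$
with integer $\lambda$ and $A$.  For each such $H$, no presentation of width
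less than $r$ exists.
\end{proof}

\section{The Collapse Dichotomy}\label{sec:dichotomy}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Let $M$ be admissible and of full row rank.  Since $M$ is injective, the block
supports of the lifts are exactly the images under $M$ of the port supports.
Dimensions and connectedness are preserved.  Part (I) now follows from
Proposition~\ref{prop:supports} and Theorem~\ref{thm:formula}.

\emph{Split supports.}
Write $V=V'\oplus V''$ so that each support lies in one summand and each
summand contains a nonzero support.  For $\ell\ge1$, define a base $M_\ell$ of
width $t+2\ell$ by
\[
 vM_\ell=vM\otimes e_{0^{2\ell}}\quad(v\in V'),\qquad
 vM_\ell=vM\otimes e_{1^{2\ell}}\quad(v\in V'').
\]
This base is injective.  It is admissible, because each new lift is the old
lift with pinned wires inserted.

The space $U(\cF,M_\ell)$ contains $u'\otimes e_{0^{2\ell}}$ and
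$u''\otimes e_{1^{2\ell}}$ for some pure spinors $u'$ and $u''$.  On the new
modes, the first is annihilated only by contractions and the second only by
exterior multiplications.  Their common annihilator is therefore
$\Ann(u')\cap\Ann(u'')$, which has dimension at most $t$.
Theorem~\ref{thm:formula} gives $\kappa(\cF,M_\ell)\ge2\ell$, and (II) follows.

\emph{Sharpness.}
Put $u_h(\lambda)=(e_{00}+\lambda e_{11})^{\otimes h}\in\MG_{2h}$.  These
vectors lie on a rational normal curve.  They span $h+1$ dimensions, and any
$h+1$ of them with distinct parameters are independent.  Hence any $h+2$ of
them with distinct parameters form a connected family.  The annihilator of
$u_h(0)$ is $W^*$, and no nonzero contraction kills $u_h(1)$.

For the first bound, take the unary generators $u_{q-1}(\lambda)$ for
$\lambda=0,1,\dots,q$.  Let $V$ be their span and let $M$ be the inclusion.
The supports are connected, and the hull width is $2q-2$.

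For the second bound, take the unary generators
$v_\lambda=u_{q-2}(\lambda)\otimes e_0$ for $\lambda=0,\dots,q-1$.  Put
$w=e_{0^{2q-4}1}$, and add the binary generator $v_0\otimes w+w\otimes v_0$.
This is a disequality on two wires with all other wires pinned, so it is a
matchgate.  The supports are connected and span $q$ dimensions, and again we
let $M$ be the inclusion.  The common annihilator of the $v_\lambda$ is spanned
by the last contraction, which does not kill $w$.  So the hull width is
$2q-3$.  Theorem~\ref{thm:formula} completes both cases.
\end{proof}

\section{Sorted Collapse and Simultaneous Realizability}\label{sec:sorted}

\subsection{Merging a table of matchgates}

The next lemma extends the interpolation theorem \cite[Theorem~7.1]{LM} from
tables of nonzero scalars to tables of matchgates.  For $i\in[c]$, let
$s_i\in\bits^{2cn}$ be the word whose $i$th run of $2n$ bits consists of ones
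and whose other bits are zero.

\begin{lemma}\label{lem:merge}
Let $b\ge1$ and $r\ge0$.  Let $H_\tau\in\MG_{br}$, for $\tau\in[c]^b$, all have
the same parity.  For every sufficiently large $n$ there is a matchgate
$H\in\MG_{b(r+2cn)}$ such that
\[
 H(x_1s_{\tau_1},\dots,x_bs_{\tau_b})=H_\tau(x_1,\dots,x_b)
 \qquad(\tau\in[c]^b,\ x_j\in\bits^r).
\]
If $r=0$ and the scalars $H_\tau$ are rational, then $H$ can be taken rational.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pfaffian}, $H_\tau(x)=\Pf A_\tau[\supp x\cup Y]$ with the same
set $Y$ for all $\tau$.  For $r=0$ we can take $|Y|=2$, and then the entries of
$A_\tau$ are $0$ and $\pm H_\tau$.  Assign an anticommuting variable to every
wire of $H$ and to every element of $Y$.  Call the first $r$ variables of each
block, and the variables of $Y$, the \emph{data} variables.  Group the other
variables into consecutive pairs.  A pair has \emph{class} $i$ if $s_i$
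selects it.

For each $\sigma\in[c]^b$ and each two data variables $\xi<\eta$, reserve a
fresh pair $(\alpha_j,\beta_j)$ of class $\sigma_j$ in every block $j$.  This is
possible for large $n$.  Form
\[
 \omega_{\sigma,\xi,\eta}
 =\sum_{j=1}^b\alpha_j\beta_j+(A_\sigma)_{\xi\eta}\,\xi\alpha_1
 +\sum_{j=1}^{b-1}\beta_j\alpha_{j+1}+\beta_b\eta .
\]
Let $\Omega$ be the sum of all these forms, together with one term
$\alpha\beta$ for each unreserved pair.  Let $H$ be the coefficient of the
product of the $Y$-variables in $\exp\Omega$.  It is a matchgate by (P2).

Fix $\tau$.  We extract from $\exp\Omega$ the terms that contain all the
selected pairs and no variable of an unselected pair.  Pairs are even, so
moving them causes no signs.  The exponential is a product over the forms
above, and an unreserved pair contributes $1$.

The terms of $\omega_{\sigma,\xi,\eta}$ are the edges of the path
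$\xi,\alpha_1,\beta_1,\dots,\alpha_b,\beta_b,\eta$.  We need the matchings of
this path that cover exactly the selected interior vertices.  If
$\sigma\ne\tau$, some pair is unselected.  The only such matching then uses the
edges $\alpha_j\beta_j$, and it contributes $1$.  If $\sigma=\tau$, there is
one more matching, and it contributes
\[
 (A_\tau)_{\xi\eta}\,\xi\alpha_1\beta_1\cdots\alpha_b\beta_b\eta
 =(A_\tau)_{\xi\eta}\,\xi\eta\prod_j\alpha_j\beta_j .
\]
The extracted coefficient is therefore
\[
 \prod_{\xi<\eta}\bigl(1+(A_\tau)_{\xi\eta}\,\xi\eta\bigr)
 =\exp\Bigl(\sum_{\xi<\eta}(A_\tau)_{\xi\eta}\,\xi\eta\Bigr).
\]
Taking the coefficient of the $Y$-variables gives $H_\tau$.
\end{proof}

\subsection{The collapse theorem}

\begin{proof}[Proof of Theorem~\ref{thm:sorted}]
Put $r=2q-2$.

\emph{Necessity.}
Let $M$ be the base of a presentation.  Put $Z=\ker M$ and fix a complement
$V'$ of $Z$.  Let $U_1,\dots,U_c$ be the spans of the components of the family
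of block supports of the lifts.  Let $V_i\le V'$ be the preimage of $U_i$, and
let $V_0$ be a complement of $V_1\oplus\dots\oplus V_c$ in $V'$.  Condition (S1)
and the first part of (S2) hold by construction.  If all lifts vanish, we take
$c=1$, $V_1=0$ and $N=0$, and there is nothing more to prove.

Otherwise Proposition~\ref{prop:supports} gives $\rho(U_i)\le2\dim V_i-2$.  Take
$P_i$ and $D_i$ for $U_i$ from Lemma~\ref{lem:cover}.  Add pinned inputs to $P_i$
until it has $r$ inputs, and add outputs pinned to the same values to $D_i$.
This does not change $D_iP_i$.  If $c\ge2$, then $\dim V_i\le q-1$, so at least
one wire is added to each $P_i$.  We can therefore choose the pins so that all
the $P_i$ have the same parity.

Define $vN=vMD_i$ for $v\in V_i$ with $i\ge1$, and let $N$ vanish on
$Z\oplus V_0$.  On $V_i$ we have $vNP_i=vM$, so $N$ is injective there.  If $F$
has sorts $\tau_1,\dots,\tau_a$, then
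\[
 FN^{\otimes a}=\widehat F\,(D_{\tau_1}\otimes\dots\otimes D_{\tau_a})
\]
is a matchgate.  If $B$ is induced by $H$, put
$H_{B,\tau}=(P_{\tau_1}\otimes\dots\otimes P_{\tau_b})H$.  These matchgates have
one parity and satisfy (S3).

\emph{Sufficiency.}
Suppose first that $V_0=0$.  Choose $n$ large enough for Lemma~\ref{lem:merge} to
apply to every right label.  Let $M$ vanish on $Z$, and put
\[
 vM=vN\otimes e_{s_i}\qquad(v\in V_i).
\]
By (S2), each lift is $FN^{\otimes a}$ with pinned wires inserted, so $M$ is
admissible.  Merge the matchgates $H_{B,\tau}$ by Lemma~\ref{lem:merge}.  By (S1)
and (S3), the result induces $B$.

In general, let $w_1,\dots,w_h$ be a basis of $V_0$, and let $b^*$ be the largest
right arity.  Enlarge the index set $[c]$ in Lemma~\ref{lem:merge} by extra
indices $(\ell,y)$, for $\ell\in[h]$ and $y\in\bits^{rb^*}$.  Define $M$ as
before on $Z$ and on the sorts, and put
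\[
 w_\ell M=\sum_y\,(e_{0^r}+e_{10^{r-1}})\otimes e_{s_{(\ell,y)}} .
\]
The lifts do not involve $V_0$.  It remains to define $H_{B,\tau}$ for patterns
$\tau$ that contain an extra index.

Place basis vectors $w_{\ell_j}$ at a nonempty set $J$ of ports of $B$, and
restrict each other port $j$ to a sort $V_{\tau_j}$.  Since $N$ is injective on
each sort, the remaining multilinear form is induced through $N$ by some
tensor $\sum_x\lambda_xe_x$, where $x\in\bits^{r(b-|J|)}$.  For each $x$,
consider the pattern that has $(\ell_j,x0\cdots0)$ at each $j\in J$ and $\tau_j$
elsewhere.  Assign to it $\lambda_x$ times a coordinate vector that reads $x$
outside $J$ and reads $0^r$ or $10^{r-1}$ at each port of $J$.  We choose these
last words to obtain the parity required for $B$.  Assign zero to every other
pattern containing an extra index.

Now merge all the patterns.  The sums over $y$ reproduce $\sum_x\lambda_xe_x$,
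so the merged matchgate induces $B$ on all of $V^b$.
\end{proof}

\subsection{The decision procedure}

\begin{proof}[Proof of Corollary~\ref{cor:decide}]
There are finitely many choices for $c\le q$ and for the dimensions of the
summands in Definition~\ref{def:sorted}.  Fix one.  Take as unknowns a basis of
$V$ adapted to the decomposition, its dual basis, and the matrix $N$ of width
$2q-2$.  Membership in $\MG_s$ is defined by the quadratic matchgate identities
\cite{CG}.  So the existence of a sorted presentation is an existential
sentence over $\C$, and is decidable.

Now fix $q$.  The unknowns just listed are bounded in number, and all arities
are at most $\log_2n$.  Conditions (S1) and (S2) are quantifier-free, with
$n^{O(1)}$ polynomials of degree $O(\log n)$.  Condition (S3) is a conjunction
over labels, of a disjunction over the two parities, of a conjunction over
patterns $\tau$.  There are $n^{O(1)}$ innermost clauses.  By
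Lemma~\ref{lem:pfaffian}, each clause is an existential statement in
$O(\log^2n)$ variables, with $n^{O(1)}$ equations of degree $O(\log n)$.

Split all variables into real and imaginary parts.  By Renegar's theorem
\cite{Renegar}, a block of $k$ quantified variables can be eliminated from a
formula with $s$ polynomials of degree at most $d$ and boundedly many free
variables in time $(sd)^{O(k)}$ times a polynomial in the input length.
Applying this to each clause separately takes time $\exp(O(\log^3n))$.  What
remains is an existential sentence of that size and degree in a bounded number
of variables.  The same theorem decides it within the same bound.
\end{proof}

\section{The Width of an Individual Language}\label{sec:uncomputable}

\subsection{The construction}

We first fix a finitely presented quotient $G$ of
$\langle\sfa,\sfb\mid\sfa^2,\sfb^3\rangle$ with undecidable word problem.  By the
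Novikov--Boone theorem, some finitely presented group $G_0$ has undecidable word
problem.  Every countable group embeds in a quotient of
$\langle\sfa,\sfb\mid\sfa^2,\sfb^3\rangle$ \cite[Section~V.10]{LS}.  Choose such an
embedding of $G_0$, and choose words representing the images of its generators.
Let $G$ be obtained by imposing only the finitely many relations of $G_0$ on
these words.  The embedding factors through $G$, so $G$ contains $G_0$.

Since $\sfa^{-1}=\sfa$ and $\sfb^{-1}=\sfb^2$, we may write all relators and all
input words as positive words.  Let
\[
 \Pi=G*\langle\sfc\mid\sfc^3\rangle,
\]
and let $R$ be its finite set of positive relators, including $\sfb^3$ and
$\sfc^3$.  Our domain is $\{\sfa,\sfb,\sfc\}$.  For a positive word $u$, let
$\delta_u$ and $\delta_u^*$ be the left and right signatures equal to $1$ at $u$
and $0$ elsewhere.

Choose $k\ge2$ with $2^k>2\Delta(3K)+\Delta(3kK)$.  By
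\cite[Proposition~6.4]{LM}, there is a table $f\colon\bits^k\to\mathbb Z_{>0}$
with the following property.  If $g_0,g_1\in\MG_s$ and $Q\in\MG_{ks}$ satisfy
\begin{equation}\label{eq:hard}
 f(z)=Q[g_{z_1},\dots,g_{z_k}]\qquad(z\in\bits^k),
\end{equation}
then $2^k\le2\Delta(s)+\Delta(ks)$.  In particular $s>3K$.  The table $f$
depends only on $K$.

Put $p_0=\sfb^3$ and $p_1=\sfc^3$.  For a positive word $w$ in $\sfa,\sfb$, define
\[
 g_w=(w\sfc)^9,\qquad
 B_w=\delta^*_{g_w}\otimes\sum_{z\in\bits^k}f(z)\,\delta^*_{p_{z_1}\cdots p_{z_k}},
\]
and
\[
 \mathcal L_w=\{\delta_u:u\in R\}\ \big|\ \{\delta^*_u:u\in R\}\cup\{B_w\}.
\]
Apply Lemma~\ref{lem:merge}, with $r=0$ and $c=3$, to the fixed table on the last
$3k$ ports of $B_w$.  Encode the three letters by $e_{s_1},e_{s_2},e_{s_3}$.  All
the other tensors are then realized by coordinate vectors.  This gives a
rational presentation of $\mathcal L_w$ that is computable from $w$.

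\subsection{The two cases}

\begin{lemma}\label{lem:trivial}
If $w=1$ in $G$, then $\bw(\mathcal L_w)>K$.
\end{lemma}

\begin{proof}
Here $g_w=\sfc^9=1$ in $\Pi$.  By van Kampen's lemma \cite[Section~V.1]{LS}, there
is a disc diagram over $R$ with boundary word $g_w$.  Its dual has a vertex for
each face, and oriented edges labelled by letters.  All relators are positive.
So at each vertex either all edges point outward and spell a relator $u$
clockwise, or all point inward and spell a relator $u$ counterclockwise.  Label
the vertex $\delta_u$ in the first case and $\delta_u^*$ in the second.  Since
$g_w$ is positive, every edge reaching the boundary comes from a left vertex.
We obtain a planar gadget with signature $\delta_{g_w}$.

Attach this gadget to the first $|g_w|$ ports of $B_w$.  Attach $\delta_{p_{z_j}}$
to the $j$th triple of remaining ports.  The resulting instance has value
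$f(z)$.

Consider an equivalent presentation of width $r$.  The gadget and the vertex
$B_w$ together form a planar matchgate $Q\in\MG_{3kr}$.  The labels
$\delta_{p_0}$ and $\delta_{p_1}$ have lifts $g_0,g_1\in\MG_{3r}$.  Thus
\eqref{eq:hard} holds with $s=3r$, and $r>K$.
\end{proof}

\begin{lemma}\label{lem:nontrivial}
If $w\ne1$ in $G$, then $\bw(\mathcal L_w)\le2$.
\end{lemma}

\begin{proof}
We show that every instance containing $B_w$ has value zero.  Suppose that an
instance with $n\ge1$ copies of $B_w$ has an edge assignment of nonzero weight.
Draw it on the sphere and orient the edges from left to right.  Recording
signed edge crossings gives a homomorphism from the fundamental group of the
sphere with the vertices removed to the free group on $\sfa,\sfb,\sfc$.  The small
loops around the vertices, suitably joined to a base point, have trivial
product.

In $\Pi$, the loop around a relator vertex is trivial.  The loop around a copy
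of $B_w$ is conjugate to $g_w^{-1}$, since $p_0=p_1=1$ in $\Pi$.  Taking
inverses, we find that a product of $n$ conjugates of $g_w$ is trivial in $\Pi$.

To exclude this we use a quasimorphism of the type introduced by Rolli
\cite{Rolli}.  For $x\in\Pi$, let $\varphi(x)$ be the number of syllables $\sfc$ in
the free-product normal form of $x$, minus the number of syllables $\sfc^{-1}$.
Then $\varphi(x^{-1})=-\varphi(x)$.  When two normal forms are multiplied, the
cancelling segments contribute zero in total, and at most one further pair of
syllables merges.  Hence
\[
 \varphi(xy)\ge\varphi(x)+\varphi(y)-3 .
\]
Since $w\ne1$, the expression $(w\sfc)^9$ is a normal form, and $\varphi(g_w)=9$.
Every conjugate of $g_w$ therefore has $\varphi\ge3$.  A product of $n$ conjugates
has $\varphi\ge3n-3(n-1)=3$, and so is not trivial.  This is a contradiction.

Replacing $B_w$ by zero thus gives an exactly equivalent language.  Its other
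labels are coordinate tensors.  Encoding the three letters by $00$, $01$ and $10$
gives a presentation of width two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uncomputable}]
By Lemmas~\ref{lem:trivial} and~\ref{lem:nontrivial}, a distinguishing algorithm
would solve the word problem in $G$.
\end{proof}

\section{Discussion and Future Directions}\label{sec:discussion}

Linear dependence among the generator supports confines each sort to fewer than
twice as many modes as its dimension.  Additional wires only serve to separate
the sorts, and generic recognizers need every mode in which the generators vary.
Three questions remain.

\subsection{Polynomial-time realizability}

Our algorithm is quasi-polynomial for one reason.  It uses general quantifier
elimination to test whether a table is the restriction of a matchgate to given
subspaces of bounded dimension.  Can this test be carried out in polynomial time
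in a form that allows the base to remain unknown?  We also do not know the
complexity of realizability when $q$ is part of the input.

\subsection{Individual connected families}

Both bounds in Theorem~\ref{thm:dichotomy} are optimal in terms of $d$.
Particular connected families do much better.  A full-rank port, for example,
forces $\kappa(\cF)=\log_2q$ by (P4).  It would be useful to have a formula for
$\kappa(\cF)$ in terms of the tensors of $\cF$, and to classify the families that
attain $2d-2$.

\subsection{Realizability up to exact equivalence}

Theorem~\ref{thm:sorted} concerns presentations of the given tensors.  A language
without such a presentation may still be exactly equivalent to a realizable
language on another domain.  Our results do not decide this weaker property.  Is
there a structure theorem for it in terms of the original domain size?

\end{document}
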